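\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\kl}{q_{\mathrm{KL}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Countably many expansions]
{Expansions in non-integer bases:\\ the set $\B_{\aleph_0}$ is not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

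\begin{document}

\begin{abstract}
Let $\B_{\aleph_0}$ be the set of $q\in(1,2)$ for which some number has exactly $\aleph_0$ expansions $\sum_{i\ge1}a_iq^{-i}$ with digits 0 and 1. Below the Komornik--Loreti constant $\kl=1.787\dots$ this set is countable. We prove that its intersection with any right neighbourhood of $\kl$ is a complete analytic set. In particular, $\B_{\aleph_0}$ is not Borel.

We also determine which branching patterns the expansions of a number can form: every binary tree occurs, and all of them occur in a single base. The bases with this property have infimum $\kl$ and are dense in $[1.928,2]$.
\end{abstract}

\maketitle

\section{Introduction and summary}

Let $q\in(1,2)$. Following R\'enyi \cite{Re} and Parry \cite{Pa}, we say that a 0-1 sequence $a=a_1a_2\dots$ is an \emph{expansion} of $x$ in base $q$ if
\[
x=\pi_q(a):=\sum_{i=1}^\infty a_iq^{-i}.
\]
The expansions of $x\in[0,1/(q-1)]$ form a nonempty compact set $\Si_q(x)$. Below the golden ratio $G$ it has the cardinality of the continuum for every interior $x$ \cite{EJK}; for larger $q$ it may be finite or countable. The set of numbers with only one expansion is countable when $q<\kl$ and has positive dimension when $q>\kl$ \cite{GS}. Here $\kl\approx1.78723$ is the Komornik--Loreti constant \cite{KL}.

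Sidorov \cite{Si} began the study of the sets
\[
\B_m=\{q\in(1,2):\#\Si_q(x)=m\text{ for some }x\},\qquad m\in\BN\cup\{\aleph_0\},
\]
dividing the bases into a lower order (below $\kl$), a middle order (just above $\kl$) and a top order (near 2). Much is now known for finite $m$. For instance, $\B_2$ is closed \cite{KK}, the least element of each $\B_m$ has been found \cite{Si,BS}, and each $\B_m$ contains explicit intervals \cite{BB}.

The set $\B_{\aleph_0}$ is uncountable \cite{EJ}, but its structure has been studied mainly in the lower order. There it consists of algebraic numbers \cite[Theorem~2.1]{Si}, and its first element after $G$ is $1.64541\dots$ \cite{Ba}; see also \cite{ZK}. One would like to describe $\B_{\aleph_0}$ by conditions on the greedy expansion of 1, as was done in \cite{EJK} for the bases in which 1 has a unique expansion. Our main result shows that this cannot be done.

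Recall that an analytic set is \emph{complete} if every analytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel.

\begin{thm}\label{main}
For every $\de>0$ the set $\B_{\aleph_0}\cap(\kl,\kl+\de)$ is complete analytic. In particular, $\B_{\aleph_0}$ is not a Borel set.
\end{thm}

Thus $\B_{\aleph_0}$ cannot be defined by lexicographic, algebraic or Diophantine inequalities for $q$, however many quantifiers over countable sets one allows.

We deduce this from a stronger statement about branching trees, which were introduced in \cite{Si0}. A digit of $a\in\Si_q(x)$ is \emph{forced} if no expansion of $x$ differs from $a$ for the first time at that digit. The \emph{branching tree} $\T_q(x)$ consists of the words $w$ for which some expansion of $x$ has more than $|w|$ unforced digits, the first $|w|$ of which spell $w$.

By a \emph{binary tree} we mean any set $\T$ of finite 0-1 words which is closed under taking prefixes. An \emph{end} of $\T$ is a finite or infinite word which is not in $\T$ but has all its proper prefixes in $\T$. Reading off the unforced digits identifies $\Si_q(x)$ with the set of ends of $\T_q(x)$. The finite ends correspond to the isolated points of $\Si_q(x)$, that is, to the expansions having a tail which is a unique expansion.

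Call $q$ \emph{wild} if every binary tree equals $\T_q(x)$ for some $x$. Call $q$ \emph{tame} if each $\Si_q(x)$ has only finitely many isolated points. Wild bases belong to $\B_{\aleph_0}$. Tame ones do not, since the isolated points of a countable compact set are dense in it.

\begin{thm}\label{dich}
Let $\de>0$. There is a Borel map $\Theta\mapsto q_\Theta$ from the space of nonempty trees on $\BN$ to $(\kl,\kl+\de)$ such that $q_\Theta$ is wild if $\Theta$ has an infinite branch, and tame otherwise.
\end{thm}

Let $T_4\approx1.92756$ be the root in $(1,2)$ of $x^4=x^3+x^2+x+1$.

\begin{thm}\label{wild}
The set of wild bases has infimum $\kl$ and is dense in $[T_4,2]$. If $q$ is wild, then every nonempty closed subset of the Cantor set is homeomorphic to some $\Si_q(x)$, and the set of $x$ with exactly $\aleph_0$ expansions in base $q$ is not Borel.
\end{thm}

The proof has two halves. First we make $1/q$ a zero of a power series $E$ with coefficients $0,\pm1$. Adding a shift of $E$ to an expansion gives another expansion of the same number, and the distant terms of $E$ can create or destroy later bifurcations. An infinite branch of $\Theta$ supplies enough compatible shifts to realize any tree.

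To prove tameness we must control all $x$ at once. We choose the remaining terms of $E$ generically, and compare the \emph{derivatives} at $1/q$ of the generating functions of isolated expansions. From infinitely many such derivatives we recover an infinite branch of $\Theta$.

\begin{rmk}
The closest work to the first half is that of Simon and Xiao \cite{SX}. They use a lacunary series to obtain a point with a continuum of codings in a self-similar set without exact overlaps. They also show that in transversal families, parameters with an infinite fibre are dense among those with overlaps. Our use of the Thue--Morse substitution near $\kl$ follows \cite{GS,ACS}. Coding branches of trees by infinite complete subgraphs is a familiar device in descriptive set theory.
\end{rmk}

\section{Prescribing the branching tree}\label{sec:trees}

\subsection{Standard facts.}
We write $\sigma$ for the shift and compare sequences lexicographically. A word or sequence $a$ is identified with $a(z)=\sum_i a_iz^{i-1}$, so words are added letter by letter. The digit $a_i$ is forced if and only if
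\[
\pi_q(a_ia_{i+1}\dots)\notin J_q:=\Bigl[\frac1q,\frac1{q(q-1)}\Bigr].
\]
The largest expansion of a number is called \emph{greedy} and the smallest \emph{lazy}. Let $\alpha(q)$ be the largest expansion of 1 which contains infinitely many 1s. We need two known results.

\smallskip\noindent\textbf{(P)} (See \cite{Pa,EJK,Ko}.) The map $q\mapsto\alpha(q)$ is an increasing bijection from $(1,2]$ onto the set of 0-1 sequences $\alpha$ with infinitely many 1s such that $\sigma^j\alpha\le\alpha$ for all $j$. A sequence is greedy in base $q$ if and only if each of its tails beginning with 0 is less than $0\alpha(q)$. It is lazy if and only if interchanging 0 and 1 makes it greedy.

\smallskip\noindent\textbf{(T)} (Transversality, \cite{PS}.) A power series with constant term 1 and coefficients in $\{0,\pm1\}$ has at most one zero in $[0,2^{-2/3}]$, and this zero is simple.

\smallskip
Note that $1/G<2^{-2/3}$.

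\subsection{Switch systems.}

\begin{defn}
Let $U,V,S$ be 0-1 words and let $F,F^*$ be words over $\{0,\pm1\}$, all of the same length $\La$. Suppose that
\[
S,\quad S+F,\quad S-F^*,\quad S+F-F^*,\quad V-F,\quad V-F^*
\]
are 0-1 words. We call these six words \emph{quiet blocks}, and $U,V$ \emph{switch blocks}. They form a \emph{switch system} for $q_0\in(G,2)$ if the following hold.
\begin{enumerate}
\item[(S1)] $U$ begins with 1, $V$ begins with 0, and $U(1/q_0)=V(1/q_0)$.
\item[(S2)] Let $X$ be any finite and $Y$ any infinite concatenation of quiet blocks. Then in base $q_0$ the sequence $XUY$ is greedy, $XVY$ is lazy, and $\sigma(UY)$ and $\sigma(VY)$ are unique expansions.
\end{enumerate}
\end{defn}

For the rest of this section we fix a switch system.

\begin{lemma}\label{robust}
There exist $\eta>0$ and $K_0$ with the following property. Let $|q-q_0|<\eta$, and let $a$ be a concatenation of quiet and switch blocks in which the switch blocks are at least $K_0$ blocks apart. Then all digits of $a$ are forced in base $q$, except possibly the first digits of the switch blocks.
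\end{lemma}

\begin{proof}
In base $q_0$, the sequences $XUY$ and $XVY$ are the largest and the smallest expansions of the same number. So all expansions of that number begin with $X$. Together with (S2), this proves the claim for $q=q_0$ and for concatenations with at most one switch block.

Consider the tails of such concatenations which do not start at the first digit of a switch block. They form a compact set, since we may assume that a tail starts within the first block. The image of this set under $\pi_{q_0}$ is therefore at a positive distance from $J_{q_0}$. Every tail of $a$ that we have to examine agrees with a member of this set in its first $(K_0-1)\La$ digits. The lemma follows from the continuity of $J_q$ and the joint continuity of $\pi_q(a)$.
\end{proof}

Let $\E$ be the compact space of power series
\begin{equation}\label{E}
E(z)=U(z)-V(z)+\sum_{p\ge K}z^{\La p}E_p(z),\qquad E_p\in\{0,F,-F,-F^*\}.
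\end{equation}
They have constant term 1 and coefficients in $\{0,\pm1\}$. By (T), $U-V$ changes sign at $1/q_0$. We can thus fix $K\ge K_0$ so large that every $E\in\E$ has a zero $1/q(E)$ with $q(E)\in(G,2)$ and $|q(E)-q_0|<\eta$. By (T) this zero is unique, so $q(E)$ is continuous in $E$. We may take $\eta$ as small as we please.

\subsection{Admissible series.}
Write $s\prec t$ if $s$ is a proper prefix of $t$. To each finite sequence $s$ of natural numbers assign $n_s=K4^{\iota(s)}$, where $\iota$ is an injection into $\BN$ with $\iota(s)<\iota(t)$ whenever $s\prec t$. By the uniqueness of base 4 representations,
\begin{equation}\label{sidon}
\text{a sum of at most three numbers $n_s$ determines its terms, with multiplicity.}
\end{equation}

Let $\Theta$ be a nonempty tree on $\BN$, i.e., a set of finite sequences of natural numbers closed under taking prefixes. Put
\[
B=B(\Theta)=\{n_t-n_s: s\prec t,\ t\in\Theta\}.
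\]
By \eqref{sidon}, each element of $B$ comes from only one pair $(s,t)$.

\begin{lemma}\label{clique}
If all positive differences of some infinite set of integers lie in $B$, then $\Theta$ has an infinite branch.
\end{lemma}

\begin{proof}
After a change of sign if necessary, the set contains a sequence $x_0<x_1<\cdots$. Write $x_j-x_0=n_{t_j}-n_{s_j}$ with $s_j\prec t_j\in\Theta$. Passing to a subsequence, assume that $n_{t_j}$ is strictly increasing. For $1\le i<j$ write $x_j-x_i=n_t-n_s$ with $s\prec t$. By \eqref{sidon},
\[
\{t_j,s_i,s\}=\{t,s_j,t_i\}
\]
as multisets. Since $t_j\ne s_j,t_i$, we have $t=t_j$. Since $t_i\neq s_i$, we then have $s=t_i$. Hence $t_i\prec t_j$.
\end{proof}

List the finite 0-1 words as $w^0,w^1,\dots$, each word after its proper prefixes. We say that a word $u$ \emph{opens} the words $u10^i$ and \emph{closes} the words $u0^{i+1}$, where $i\ge0$.

\begin{defn}
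A series $E\in\E$ is \emph{admissible} for $\Theta$ if the following hold.
\begin{enumerate}
\item[(A1)] For $p=n_t-n_s\in B$ we have $E_p=F$ if $w^{|s|}$ opens $w^{|t|}$, $E_p=-F^*$ if $w^{|s|}$ closes $w^{|t|}$, and $E_p=0$ otherwise.
\item[(A2)] Let $D=\{p\notin B:E_p\ne0\}$. For every $d\in D$ we have $E_d=\pm F$, and $|d-d'|\notin B$ for all $d'\in D\cup B$.
\end{enumerate}
\end{defn}

The admissible series form a closed set. It is nonempty, as we may take $D=\emptyset$. Deleting elements of $D$ preserves admissibility.

\begin{prop}\label{allTrees}
If $\Theta$ has an infinite branch and $E$ is admissible, then $q(E)$ is wild.
\end{prop}

\begin{proof}
Let $s_0\prec s_1\prec\cdots$ be the branch, with $|s_k|=k$, and put $m(w^k)=n_{s_k}$. Then $|m(u)-m(w)|\in B$ for all words $u\ne w$. By (A2), a number $m(u)+d$ with $d\in D$ has no other representation as $m(u')+p$ with $p\in D\cup B\cup\{0\}$.

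Let $\T$ be a binary tree. Define a concatenation $a$ of blocks, numbered from 0, as follows.
\begin{itemize}
\item For $w\in\T$, block $m(w)$ is $V-F$ if $w$ contains a 1, and $V$ otherwise.
\item For any word $u$ and any $d\in D$ with $E_d=-F$, block $m(u)+d$ is $S+F$.
\item All other blocks are $S$.
\end{itemize}
For an end $\om$ of $\T$, let $A(\om)$ be the set of words $u$ such that $\om$ begins with $u1$, and put
\begin{equation}\label{aom}
a^\om(z)=a(z)+E(z)\sum_{u\in A(\om)}z^{\La m(u)}.
\end{equation}
So each $u\in A(\om)$ adds $U-V$ to block $m(u)$ and $E_p$ to block $m(u)+p$.

\smallskip\noindent\textbf{Claim.} \emph{If $w\prec\om$, then block $m(w)$ of $a^\om$ is $U$ or $V$, according as $\om$ begins with $w1$ or $w0$. All other blocks of $a^\om$ are quiet.}

\smallskip
We check this for block $k$.

\smallskip\noindent\textbf{Case 1:} $k=m(u)+d$ with $d\in D$. The only possible addition is $E_d$, so the block is $S$ or $S+F$.

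\smallskip
In the remaining cases, a nonzero addition other than $U-V$ arises from an equality
\begin{equation}\label{triple}
k=n_s+n_{t'}-n_t,
\end{equation}
where $s$ lies on the branch, $w^{|s|}\in A(\om)$, $t\prec t'\in\Theta$, and $w^{|t|}$ opens or closes $w^{|t'|}$.

\smallskip\noindent\textbf{Case 2:} $k=n_y$ with $y\in\Theta$. Put $w=w^{|y|}$. By \eqref{sidon}, equality \eqref{triple} gives $t'=y$ and $t=s$. So these additions come from words of $A(\om)$ which open or close $w$. At most one word opens $w$. At most one word of $A(\om)$ closes it, because $u$ and $u0^{i+1}$ cannot both lie in $A(\om)$. Hence the block is quiet if it was $S$ in $a$.

Otherwise $k=m(w)$ with $w\in\T$, and every word of $A(\om)$ which opens or closes $w$ does make its addition. Write $w=v0^i$, where $v$ is empty or ends with 1. If $\om$ does not begin with $v$, nothing is added and the block is $V-F$. If $\om$ begins with $v$, then the block is $V$ once the opening word, if any, has been taken into account. As $w\in\T$, there are now two possibilities. Either $\om$ begins with $v0^j1$ for some $j<i$, and the block becomes $V-F^*$; or $w\prec\om$, and the block becomes $U$ if $w\in A(\om)$ and stays $V$ if not.

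\smallskip\noindent\textbf{Case 3:} all other $k$. The block was $S$ in $a$, so it is enough to show that it receives at most one addition. Suppose that $(s,t,t')$ and $(r,y,y')$ both satisfy \eqref{triple}, with $s\ne r$. Then $\{s,t',y\}=\{r,y',t\}$ as multisets. If $t'=y'$, then $s=t$ and $k=n_{t'}$, which is Case~2. Hence $t'=r$, $y'=s$ and $y=t$. So $v=w^{|t|}$ opens or closes each of two different words of $A(\om)$. This is impossible, since $\om$ begins with at most one of the words $v10^i1$, $v0^{i+1}1$ with $i\ge0$. The claim is proved.

\smallskip
Let $q=q(E)$. By \eqref{aom} and the claim, every $a^\om$ is an expansion of $x=\pi_q(a)$. If two ends have longest common prefix $w$, then the corresponding expansions first differ at the first digit of block $m(w)$. Together with Lemma~\ref{robust}, this shows that the unforced digits of $a^\om$ are exactly the first digits of its switch blocks. These digits spell $\om$. Therefore every end of $\T$ is an end of $\T_q(x)$.

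Every word of $\T$ is a proper prefix of an end of $\T$, and every other finite word begins with a finite end of $\T$. It follows that $\T_q(x)=\T$.
\end{proof}

\begin{rmk}
Only $O(\log k)$ of the numbers $m(w)$ are less than $k$. The full binary tree thus gives a number with a continuum of expansions, which have only $O(\log k)$ different prefixes of length $k$.
\end{rmk}

\section{Middle order: $q$ just above $\kl$}

\subsection{A switch system.}
Let $\ph$ be the substitution $0\mapsto01$, $1\mapsto10$. It is strictly increasing on sequences and commutes with interchanging 0 and 1. By \cite{KL}, $0\alpha(\kl)$ is its fixed point $0110\dots$. Fix $n\ge2$ and put $L=2^n$. For 0-1 words or sequences $c,c'$ of equal length,
\begin{equation}\label{Pi}
\ph^n(c)(z)-\ph^n(c')(z)=\Pi(z)\,(c-c')(z^L),\qquad
\Pi(z)=\prod_{i=0}^{n-1}\bigl(1-z^{2^i}\bigr).
\end{equation}

\begin{lemma}\label{tails}
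Let $\ga$ be a sequence beginning with $011$. If $L\nmid j$ and $\sigma^j\ph^n(c)$ begins with $0$, then $\sigma^j\ph^n(c)<\ph^n(\ga)$.
\end{lemma}

\begin{proof}
Let $j$ be an odd multiple of $2^k$, where $k<n$. Then $\sigma^j\ph^n(c)=\ph^k(d)$, where $d$ is an odd shift of $\ph^{n-k}(c)$. The sequence $d$ begins with $001$ or $010$, while $\ph^{n-k}(\ga)$ begins with $011$.
\end{proof}

Let $\ga$ be $(01111)^\infty$ or $01^\infty$. By the lemma, no tail of $\ph^n(\ga)$ beginning with 0 exceeds $\ph^n(\ga)$. Since $d\le1d$ for every sequence $d$, no tail of $\sigma\ph^n(\ga)$ exceeds $\sigma\ph^n(\ga)$. By (P) we may define $q_0$ and $q_1$ by
\[
0\alpha(q_0)=\ph^n\bigl((01111)^\infty\bigr),\qquad 0\alpha(q_1)=\ph^n(01^\infty).
\]
Then $\kl<q_0<q_1<2$. As $n\to\infty$, we have $\alpha(q_1)\to\alpha(\kl)$, and so $q_1\to\kl$. We choose $n$ with $q_1<\kl+\de$.

Put
\[
V=\ph^n(01111101),\quad S=\ph^n(01001101),\quad F=z^{2L}\Pi,\quad F^*=z^{4L}\Pi,
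\]
so that $\La=8L$. Let $U$ be obtained from $V$ by replacing its first $5L+1$ letters, which are $\ph^n(01111)1$, with $10^{5L}$.

\begin{lemma}
These words form a switch system for $q_0$.
\end{lemma}

\begin{proof}
Let $P=\ph^n(01111)$. At $z=1/q_0$ we have $P(z)/(1-z^{5L})=1$, i.e., $1=P(z)+z^{5L}$. This gives (S1). By \eqref{Pi}, the quiet blocks are the images under $\ph^n$ of
\[
01001101,\quad01101101,\quad01000101,\quad01100101,\quad01011101,\quad01110101.
\]
Each of these words begins with 0, ends with 01 and has no run of length four.

By (P) and Lemma~\ref{tails}, $\ph^n(c)$ is greedy in base $q_0$ if $c$ avoids $01111$, and lazy if $c$ avoids $10000$. So $XVY$ is lazy. If $VY=\ph^n(c)$, then $01111$ occurs in $c$ only at the start. The same argument shows that $\sigma(VY)$ is greedy, hence unique.

Now consider a tail of $XUY$ beginning with 0. If it starts within the inserted word $0^{5L}$, then it begins with $00$. If it starts later, then it is a tail of $\sigma(VY)$. If it starts within $X$, then it is less than the corresponding tail of the greedy sequence $X\ph^n((10)^\infty)$. In each case it is less than $0\alpha(q_0)$, so $XUY$ is greedy. Finally, every tail of $\sigma(UY)$ beginning with 1 is a tail of $VY$, so $\sigma(UY)$ is lazy as well.
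\end{proof}

We apply Section~\ref{sec:trees} to this system, taking $\eta$ so small that $\kl<q(E)<q_1$ for all $E\in\E$. The next lemma is a form of the description of unique expansions in \cite{GS}.

\begin{lemma}\label{structure}
If $q<q_1$, then every unique expansion in base $q$ either is eventually periodic with period dividing $L$, or has a tail of the form $\ph^n(c)$.
\end{lemma}

\begin{proof}
Say that $a$ has property $(*_k)$ if its tails beginning with 0 are at most $\ph^k(01^\infty)$, and the same holds after interchanging 0 and 1 in $a$. By (P), unique expansions have $(*_n)$.

Let $a$ have $(*_k)$ with $k\ge1$, and suppose that $a$ is not eventually constant. Since $\ph^k(01^\infty)\le01(10)^\infty$, it avoids $011(01)^j1$ and $100(10)^j0$ for all $j\ge0$. So after the first run all runs have length at most two, and the runs $11$ and $00$ occur alternately. They therefore all start at positions of the same parity. Hence $a$ has a tail $\ph(c)$, and $c$ has $(*_{k-1})$ because $\ph$ is increasing. The lemma follows by induction.
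\end{proof}

\subsection{Generic series and their derivatives.}
For $R\in\BZ[z]$ and an integer $r\ge0$, let $\E(R,r)$ be the set of $E\in\E$ for which some series
\begin{equation}\label{H}
H(z)=R(z)+z^r\Pi(z)\De(z^L)
\end{equation}
vanishes at $1/q(E)$, where $\De$ is a power series with coefficients in $\{0,\pm1\}$. There are countably many sets $\E(R,r)$, and they are closed by compactness.

Call an admissible $E$ \emph{generic} for $\Theta$ if each $\E(R,r)$ which contains $E$ also contains all admissible series in some neighbourhood of $E$.

\begin{lemma}\label{generic}
There is a Borel map $\Theta\mapsto E_\Theta$ such that $E_\Theta$ is generic for $\Theta$.
\end{lemma}

\begin{proof}
Enumerate the sets $\E(R,r)$ and the cylinders of $\E$. Start with $\E$, and at step $k$ pass to a strictly smaller cylinder containing an admissible series. Take the first such cylinder which is disjoint from the $k$th set $\E(R,r)$; if there is none, take the first such cylinder. In the latter case the $k$th set, being closed, contains all admissible series of the cylinder we had before step $k$. So the cylinders shrink to a generic series $E_\Theta$.

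A cylinder contains an admissible series if and only if it contains one with finite $D$. By (A1) and (A2) this is a Borel condition on $\Theta$. Hence the map is Borel.
\end{proof}

In what follows $Z=z^L$. For $z=1/q(E)$ we have $0<Z<\kl^{-4}<1/10$. All our Laurent series have finitely many negative powers. If a nonzero Laurent series $C$ has integer coefficients of modulus at most 4 and lowest exponent $k$, then
\begin{equation}\label{sep}
|C(Z)|\ge Z^k\Bigl(1-\frac{4Z}{1-Z}\Bigr)\ge\frac{Z^k}2.
\end{equation}
In particular, $C(Z)\ne0$. We also obtain the following compactness property.

\smallskip\noindent\textbf{(C)} Let $C_N$ be Laurent series with integer coefficients of modulus at most 4. If $Z_N\to Z\in(0,1/10)$ and $C_N(Z_N)\to y$, then a subsequence of $(C_N)$ converges coefficientwise to a Laurent series $C$ with $C(Z)=y$.

\smallskip
Indeed, by \eqref{sep} the lowest exponents of the $C_N$ are bounded below.

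Let $\CC$ be the set of Laurent series $\sum c_kZ^k$ with $c_k\in\{0,\pm1\}$ such that
\begin{equation}\label{defC}
c_kc_{k+8m}=0\quad\text{for all $k\in\BZ$ and all positive integers $m\notin B$.}
\end{equation}
The following proposition is the key step.

\begin{prop}\label{slope}
Let $E$ be generic for $\Theta$, and let a series $H$ of the form \eqref{H} vanish at $z=1/q(E)$. Then there is $C\in\CC$ such that
\[
H'(z)=z^rE'(z)\,C(z^L).
\]
\end{prop}

\begin{proof}
Choose a cylinder around $E$ whose set $O$ of admissible series is contained in $\E(R,r)$. For each series in $O$ the corresponding $\De$ is unique by \eqref{sep}. By compactness it depends continuously on the series. By (T), the quantity
\[
\tau=\frac{H'(z)}{z^rE'(z)},\qquad z=1/q(E),
\]
is thus a well-defined continuous function on $O$.

We show that $\tau=C(Z)$ for some $C\in\CC$ at every point of $O$. The series with finite $D$ are dense in $O$, and \eqref{defC} survives coefficientwise limits. By (C), we may therefore assume that $E\in O$ has finite $D$. We shall not use genericity again.

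The set
\[
\Omega=(D\cup B)+\bigl(B\cup(-B)\cup\{0\}\bigr)
\]
has density zero. Indeed, $D$ is finite, and $[-M,M]$ contains only $O(\log^4M)$ signed sums of at most four powers of 4. In particular, there are positive integers outside $B$. Fix any such $m$. There are infinitely many $N$ with $N,N+m\notin\Omega$, and we consider only these $N$.

Let $g$ be one of the six polynomials
\[
\pm1,\qquad\pm(1+Z^{8m}),\qquad\pm(1-Z^{8m}),
\]
and put
\[
E_{N,g}=E+\Pi(z)Z^{8N+2}g(Z).
\]
This inserts $\pm F$ in block $N$, and possibly in block $N+m$. By the choice of $m$ and $N$, the series $E_{N,g}$ is admissible and lies in $O$ for large $N$. Let $\De_{N,g}$ be the corresponding series in \eqref{H}, and write $z_N=1/q(E_{N,g})$ and $Z_N=z_N^L$. Then
\begin{align*}
E(z_N)&=-\Pi(z_N)Z_N^{8N+2}g(Z_N)\neq0,\\
H(z_N)&=-z_N^r\Pi(z_N)(\De_{N,g}-\De)(Z_N).
\end{align*}
Divide the second equality by the first. Since $z_N\to z$, and $E$ and $H$ both vanish at $z$, we get
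\[
Z_N^{-8N-2}(\De_{N,g}-\De)(Z_N)=g(Z_N)\frac{H(z_N)}{z_N^rE(z_N)}\longrightarrow g(Z)\tau.
\]

By (C), there is one subsequence of $N$ along which, for all six $g$, the series $Z^{-8N-2}(\De_{N,g}-\De)$ converge coefficientwise. Their limits $C_g$ satisfy $C_g(Z)=g(Z)\tau$. All the series $\De$ and $\De_{N,g}$ have coefficients in $\{0,\pm1\}$. So both $C_g$ and $C_g-C_{-g}$ have coefficients of modulus at most 2.

The series $C_g+C_{-g}$ vanishes at $Z$, hence is zero by \eqref{sep}. Thus $2C_g=C_g-C_{-g}$, and the coefficients of $C_g$ lie in $\{0,\pm1\}$. Put $C=C_1$. By \eqref{sep} again, $C_g=gC$ as Laurent series. Therefore both $(1+Z^{8m})C$ and $(1-Z^{8m})C$ have coefficients in $\{0,\pm1\}$. This forces $c_kc_{k+8m}=0$ for all $k$.

Finally, $C$ does not depend on $m$, since by \eqref{sep} it is determined by $C(Z)=\tau$. Hence $C\in\CC$.
\end{proof}

\subsection{Proofs of the main theorems.}

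\begin{proof}[Proof of Theorem~\ref{dich}]
Put $E=E_\Theta$ and $q=q_\Theta=q(E)$. This is a Borel function of $\Theta$ with values in $(\kl,\kl+\de)$. If $\Theta$ has an infinite branch, then $q$ is wild by Proposition~\ref{allTrees}. It remains to show that if $q$ is not tame, then $\Theta$ has an infinite branch.

Let $a^0,a^1,\dots$ be distinct isolated expansions of one number. Each has a tail which is a unique expansion. By Lemma~\ref{structure} and the pigeonhole principle, we may pass to a subsequence for which one of the following holds:
\begin{itemize}
\item any two of the $a^i$ agree from some place on;
\item each $a^i$ has a tail $\sigma^{r_i}a^i$ of the form $\ph^n(c)$, and all the $r_i$ are congruent to one number $\rho$ modulo $L$.
\end{itemize}
In the first case put $\rho=0$. In both cases, by \eqref{Pi}, each difference $a^i(z)-a^j(z)$ has the form \eqref{H} with $r\equiv\rho\pmod L$. It vanishes at $z=1/q$. Since $\CC$ is invariant under multiplication by powers of $Z$, Proposition~\ref{slope} gives $C_{ij}\in\CC$ with
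\[
(a^i)'(z)-(a^j)'(z)=z^\rho E'(z)\,C_{ij}(Z).
\]
By \eqref{sep}, we have $C_{ij}=C_{i0}-C_{j0}$ as Laurent series.

For $i\ne j$ the zero of $a^i-a^j$ at $1/q$ is simple: apply (T) after dividing by the lowest term. So the series $C_{i0}$ are distinct, and the union $Q$ of their supports is infinite.

Any two elements $k,k'$ of $Q$ lie in the support of one member of $\CC$. Indeed, let $k$ lie in the support of $C_{i0}$ and $k'$ in that of $C_{j0}$. If neither support contains both, then the support of $C_{ij}=C_{i0}-C_{j0}$ does.

Choose $k_0$ for which $\{k\in\BZ:8k+k_0\in Q\}$ is infinite. By \eqref{defC}, all positive differences of this set lie in $B$. By Lemma~\ref{clique}, $\Theta$ has an infinite branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The trees on $\BN$ with an infinite branch form a complete analytic set \cite[Theorem~27.1]{Ke}. By Theorem~\ref{dich}, this set is the preimage of $\B_{\aleph_0}\cap(\kl,\kl+\de)$ under a Borel map. So we only need to check that $\B_{\aleph_0}$ is analytic. We use an observation of Baker \cite{Ba}.

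If $\Si_q(x)$ is countably infinite, then its set of accumulation points is nonempty, countable and compact, and so has an isolated point. Deleting a long prefix of that expansion gives a sequence $a$ which is the only accumulation point of $\Si_q(\pi_q(a))$. Conversely, a compact metric space with exactly one accumulation point is countably infinite.

Thus $q\in\B_{\aleph_0}$ if and only if there is a sequence $a$ with infinitely many unforced digits such that, for each $i$, only finitely many expansions of $\pi_q(a)$ differ from $a$ within the first $i$ places. This is a Borel condition on $(q,a)$, because a set of sequences is finite exactly when the number of its prefixes of length $k$ is bounded in $k$. So $\B_{\aleph_0}$ is the projection of a Borel set.
\end{proof}

\section{Top order: $q$ close to 2}

\begin{lemma}\label{top}
The bases which have a switch system are dense in $[T_4,2]$.
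\end{lemma}

\begin{proof}
Let $q\in(T_4,2)$, and let $\mathcal V_q$ be the image under $\pi_q$ of the set of sequences avoiding $0111$ and $1000$. The proof of \cite[Lemma~4.1]{Si} shows, by means of Newhouse thickness, that $\mathcal V_q+\mathcal V_q=[0,2/(q-1)]$. As $\mathcal V_q$ is symmetric, there are two such sequences $a,b$ with $\pi_q(b)=\pi_q(a)+1$. Equivalently, $\pi_q(1a)=\pi_q(0b)$. Since $q>G$, we have $a_1=0$ and $b_1=1$.

Take a large $k$ with $b_k=1$, and put
\[
U=1a_1\dots a_k\,e,\qquad V=0b_1\dots b_k\,e,
\]
where $e\in\{01,101,0101,10101\}$ is chosen to make the length $\La$ congruent to 3 modulo 4. The polynomial $U-V$ is a truncation of the series $(1a)(z)-(0b)(z)$, which by (T) has a simple zero at $1/q$. So for large $k$ it has a zero $1/q_0$, with $q_0\in(T_4,2)$ as close to $q$ as we wish. This gives (S1).

Number the letters from 0. Let $F$ and $F^*$ be the indicators of those positions in the first run of 1s of $V$ which are congruent to 1 and to 3 modulo 4, respectively. Let $S$ be the prefix of $(0011)^\infty$ of length $\La$. Then all six quiet blocks are 0-1 words which begin with 0 and end with 01.

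None of them has a run of length four. For the four blocks built from $S$, this is because their letters in even positions alternate. In $V-F$ and $V-F^*$, every fourth letter of the first run of 1s has been changed. The other runs of 1s in $V$ have length at most three, and its runs of 0s have length at most two.

It follows that $XUY$ avoids $1111$ and $XVY$ avoids $0000$, while $\sigma(UY)$ and $\sigma(VY)$ avoid both $01111$ and $10000$. Since $\alpha(q_0)>\alpha(T_4)=(1110)^\infty$, condition (S2) follows from (P).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
By Proposition~\ref{allTrees}, there are wild bases arbitrarily close to any base with a switch system. So they are dense in $[T_4,2]$ by Lemma~\ref{top}. They accumulate at $\kl$ by Theorem~\ref{dich}. If $q<\kl$, there are only countably many unique expansions \cite{GS}, so only countably many $x$ have an isolated expansion. But uncountably many binary trees have a finite end. Hence $q$ is not wild.

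Now let $q$ be wild, and let $\Gamma\subset\{0,1\}^\BN$ be closed and nonempty. Recording only the digits at which $\Gamma$ bifurcates identifies it with the space of ends of a binary tree. So $\Gamma$ is homeomorphic to some $\Si_q(x)$.

The map $x\mapsto\T_q(x)$ is Borel and onto. If the set of $x$ with $\aleph_0$ expansions were Borel, then the set of trees with $\aleph_0$ ends would be analytic. Adding the finite trees, we would find that the binary trees with at most countably many infinite ends form an analytic set. This contradicts the theorem of Hurewicz that the countable compact subsets of the Cantor set form a complete coanalytic set \cite[Theorem~27.5]{Ke}.
\end{proof}

\section{Summary and open questions}

The three orders now compare as follows.
\begin{itemize}
\item Below $\kl$, the set $\B_{\aleph_0}$ is countable \cite{Si} and no base is wild.
\item In each interval $(\kl,\kl+\de)$, the set $\B_{\aleph_0}$ is complete analytic. Moreover, by Theorem~\ref{dich}, no Borel set separates the wild bases of this interval from the tame ones.
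\item In $[T_4,2]$ the wild bases are dense.
\end{itemize}

Our proof of tameness rests on \eqref{sep}, which has no counterpart near 2. We end with some questions which our method does not settle.
\begin{itemize}
\item Is $\B_{\aleph_0}\cap(2-\de,2)$ non-Borel for every $\de>0$?
\item Is $\kl$ itself wild? Is any algebraic base wild?
\item Is every binary tree equal to $\T_q(1)$ for some $q$?
\end{itemize}

\end{document}
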